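\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cEnd}{\mathcal End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Frobenius splitting of moduli spaces of sheaves]{Frobenius splitting of moduli spaces of sheaves on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a smooth projective rational surface over an algebraically closed field of positive characteristic. Assume that $S$ has an anticanonical curve which is either nodal or an ordinary elliptic curve. We prove that the moduli spaces of stable sheaves of rank at least two on $S$, and their Gieseker compactifications, are Frobenius split. There is no condition on the Chern classes, the polarization or the characteristic. For these surfaces this extends to all ranks the theorem of Kumar and Thomsen on Hilbert schemes of points. We also show that their theorem does not extend to all Frobenius split surfaces: it fails in rank two on certain Enriques surfaces.
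\end{abstract}

\maketitle

\section{Introduction}

Let $S$ denote a smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$, and let $H$ denote an ample divisor on $S$. The $H$-stable torsion-free sheaves with given rank and Chern classes form a moduli space, which is compactified by semistable sheaves. In rank one these spaces are, up to a Picard variety, the Hilbert schemes of points of $S$. Kumar and Thomsen \cite{KT} proved that the Hilbert schemes are Frobenius split whenever $S$ is (see also \cite[Chap.~7]{BK}). The subject of this paper is the corresponding problem in higher rank: does a Frobenius splitting of $S$ give rise to Frobenius splittings of its moduli spaces of sheaves?

For bundles on curves, Frobenius splitting of moduli spaces was studied by Mehta and Ramadas \cite{MR} and by Sun and Zhou \cite{SZ}. Moduli spaces on K3 surfaces in positive characteristic have been studied through their crystalline cohomology \cite{FL}. For rational surfaces, the only general method known to us is reduction from characteristic zero. If a complex moduli space is log Fano, as happens for $\mathbb P^2$, then its reductions are Frobenius split for large $p$ \cite{SS}. This needs positivity of the anticanonical class, and the bound on $p$ depends on the Chern classes.

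Let us mention two reasons for wanting a splitting without such restrictions.

\begin{enumerate}
\item A splitting kills the higher cohomology of all ample line bundles. The Euler characteristics of ample determinant line bundles then become dimensions of spaces of sections. For a general surface and polarization the anticanonical class of the moduli space need not be nef, so Kodaira vanishing does not give this even over $\mathbb C$.

\item An anticanonical curve on $S$ defines a Poisson structure on the moduli spaces, by work of Mukai \cite{Mu}, Tyurin \cite{Ty} and Bottacin \cite{Bo}; see \cite{Ra} for arbitrary characteristic. A splitting constructed from this structure controls the singularities of its degeneracy divisor.
\end{enumerate}

We obtain two results. The first concerns a rational surface $S$ with an anticanonical curve $D$ which is nodal or an ordinary elliptic curve. Examples are all smooth projective toric surfaces, and the blow-ups of $\mathbb P^2$ at any number of smooth points of a nodal or ordinary cubic. We prove that the closure of the stable locus in any Gieseker moduli space of rank at least two on $S$ is Frobenius split (Theorem \ref{main}). This holds for all $H$, all Chern classes and all $p$, and the moduli space may be singular. The second result is that some hypothesis on the splitting of $S$ is needed. In every odd characteristic there is a Frobenius split Enriques surface for which a component of a rank two moduli space is a supersingular elliptic curve (Proposition \ref{example}). So the problem has a negative answer in general.

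The proof of the first result rests on the fact that the Mukai $2$-form is fixed by the Cartier operator. To see this we compare the form with the $2$-form of a family of points on $S$. For holomorphic forms over $\mathbb C$ such a comparison is due to O'Grady \cite{OG} (see also \cite[Chap.~10]{HL}). It follows that the $(p-1)$-st power of the Pfaffian of the Poisson structure is a splitting, provided that general sheaves restrict to simple bundles on $D$. This proviso often fails. We therefore split a bundle of products of projective spaces over the moduli space, and push the splitting down. The total space of this bundle parametrizes sheaves on a blow-up of $S$. Auxiliary flags are used in a similar spirit in \cite{MR}, and sheaves on blow-ups are studied in \cite{NY} and \cite{Ra}.

The contents of the sections are as follows. Section 2 fixes notation. Section 3 recalls the relation between splittings and the Cartier operator, and Section 4 collects facts about families of sheaves. In Section 5 we compute the Mukai form. In Section 6 we split the space of simple semistable sheaves, and in Section 7 we extend the splitting to the Gieseker compactification. Section 8 treats cohomology of line bundles. The example on Enriques surfaces is in Section 9.

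\section{Notation}\label{notation}

Except in Corollary \ref{char0}, the ground field $k$ is algebraically closed of characteristic $p>0$. Varieties are irreducible. The absolute Cartier operator on closed differential forms is denoted by $C$. It is additive and multiplicative, commutes with pull-back, kills exact forms, fixes the forms $df/f$, and satisfies $C(f^p\eta)=fC(\eta)$.

\subsection{The surface}
In Sections 4--8, $S$ denotes a smooth projective rational surface and $D$ an effective anticanonical divisor. Let $\theta$ be a rational $2$-form with divisor $-D$. It spans $H^0(S,\omega_S(D))$, so $C(\theta)$ is a scalar multiple of $\theta$. We assume that this scalar is nonzero, and we then call $(S,D)$ a \emph{split pair}. After rescaling,
$$C(\theta)=\theta.$$
The assumption holds if $D$ has a node, as one sees by writing $\theta$ at the node as a unit times $dx\wedge dy/xy$. It also holds if $D$ is an ordinary elliptic curve, because $C$ commutes with the residue along $D$.

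The curve $D$ of a split pair is reduced (see Section \ref{volume}). As $H^1(S,\omega_S)=0$, it is connected. Its dualizing sheaf is trivial, so $h^1(\cO_D)=1$. We identify $\cO_S(-D)$ with $\omega_S$ by means of $\theta$, and write
$$\int\colon H^2(S,\cO_S(-D))\longrightarrow k$$
for the trace map of Serre duality.

\subsection{Sheaves}
We fix an ample divisor $H$ on $S$. Stability and semistability are meant in the sense of Gieseker with respect to $H$. We also fix $v=(r,c_1,c_2)$, a rank $r\geq 2$ together with Chern classes. A sheaf $E$ is \emph{simple} if $\End(E)=k$. We put $\chi(E,E')=\sum_i(-1)^i\dim\Ext^i(E,E')$.

\section{Frobenius splitting and the Cartier operator}

The first two subsections are standard; see \cite[Sect.~1.1 and 1.3]{BK}.

\subsection{Frobenius splitting}\label{general}
A \emph{Frobenius splitting} of a $k$-scheme $X$ is an additive map $\sigma\colon\cO_X\to\cO_X$ with $\sigma(1)=1$ and $\sigma(f^pg)=f\sigma(g)$. A splitting extends uniquely along \'etale morphisms, so the notion applies to algebraic spaces.

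If $X$ is a normal variety, then a splitting of its function field is a splitting of $X$ as soon as it preserves the local ring of every prime divisor. In particular, splittings extend over closed subsets of codimension at least two. If $f\colon P\to X$ is proper and $f_*\cO_P=\cO_X$, then a splitting of $P$ pushes forward to a splitting of $X$. Both operations commute with \'etale base change.

\subsection{Volume forms}\label{volume}
Let $X$ be a smooth variety and let $\tau$ be a nonzero section of $\omega_X^{-1}$. Regard $\Omega=\tau^{-1}$ as a rational form of top degree, and assume that $C(\Omega)=\Omega$. Then
$$\sigma(f)=C(f\Omega)/\Omega$$
is a splitting of $X$. Indeed, locally $\Omega=\eta/h$ with $\eta$ a generator of $\omega_X$ and $h$ regular, and $\sigma(f)=C(fh^{p-1}\eta)/\eta$. This splitting depends only on $\tau^{p-1}$, and we say that \emph{$\tau^{p-1}$ splits $X$}. It preserves the ideal $(h)$. Thus the zero scheme of $\tau$ is compatibly split, and in particular reduced.

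\subsection{Divided powers}
Let $K$ be the function field of a variety. Write a form $\varpi\in\Omega^2_{K/k}$ as $\sum_i\gamma_i$, where each $\gamma_i$ is a product of two $1$-forms, and put
$$\varpi^{[m]}=\sum_{i_1<\dots<i_m}\gamma_{i_1}\wedge\dots\wedge\gamma_{i_m}.$$
The coefficients of $\varpi^{[m]}$ in a basis are the principal Pfaffians of size $2m$ of the matrix of $\varpi$. This is a polynomial identity over $\mathbb Z$, and it may be checked over $\mathbb Q$, where $\varpi^{[m]}=\varpi^m/m!$. So $\varpi^{[m]}$ does not depend on the chosen expression. If $K$ has transcendence degree $2m$, then the square of $\varpi^{[m]}$ is the determinant of $\varpi$.

The next lemma is an analogue of the existence of divided powers in Milnor $K$-theory \cite{Vi}.

\begin{lem}\label{divided}
If $\varpi$ is closed, then so is $\varpi^{[m]}$, and $C(\varpi^{[m]})=C(\varpi)^{[m]}$.
\end{lem}

\begin{proof}
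By the Cartier isomorphism \cite[Thm.~1.3.4]{BK}, a closed $2$-form is a sum of forms $df\wedge dg$ and $a^p\,(df/f)\wedge(dg/g)$. Hence we may take each $\gamma_i$ to be a product of two closed $1$-forms. Then $C(\gamma_i)$ is again a product of two $1$-forms, and the claim follows because $C$ is additive and multiplicative.
\end{proof}

\section{Families of sheaves}

\subsection{Charts}\label{charts}
Let $E$ be a simple torsion-free sheaf on $S$. A map $E\to E(-D)$ gives an endomorphism of $E$ which vanishes along $D$, so it is zero. By Serre duality, $\Ext^2(E,E)=0$. Since $D\cdot H>0$, we also have
\begin{equation}\label{ext2}
\Ext^2(E,E')=0
\end{equation}
for any slope semistable torsion-free sheaves $E,E'$ of the same slope.

Simple torsion-free sheaves on $S$ form an algebraic space $\Spl(S)$ \cite[Thm.~7.4]{AK}, which need not be separated. By the above it is smooth, with tangent spaces $\Ext^1(E,E)$. A \emph{chart} is a smooth variety $T$ with a flat family $\cE=(E_t)_{t\in T}$ of simple torsion-free sheaves whose Kodaira--Spencer maps are isomorphisms. Charts are \'etale over $\Spl(S)$ and cover it. As $S$ is rational, the determinant of a family is, locally on $T$, the pull-back of a line bundle on $S$.

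By Serre duality the cotangent space of a chart at $t$ is $\Ext^1(E_t,E_t(-D))$. All these Ext groups have constant dimension, so they form vector bundles on $T$. The inclusion $\cO_S(-D)\subset\cO_S$ therefore defines a map
$$\Pi\colon\Omega^1_T\longrightarrow\mathcal T_T,\qquad \det\Pi\in H^0(T,\omega_T^{-2}).$$
This is the Poisson structure of \cite{Ty,Bo}. We will only need its definition.

\begin{lem}\label{free}
Let $T$ be a chart of semistable sheaves of rank $r$. For each $x\in S$, the set of $t$ such that $E_t$ is not locally free at $x$ has codimension at least $r+1$. In particular, $E_t$ is locally free for general $t$.
\end{lem}

\begin{proof}
Assume that $E=E_t$ is not locally free at $x$. The sheaf $\cEnd(E)$ has finite colength in $\cEnd(E^{\vee\vee})$, and $E^{\vee\vee}$ is slope semistable. So $H^2(\cEnd(E))=0$ by (\ref{ext2}), and the map $\Ext^1(E,E)\to\mathcal Ext^1(E,E)_x$ is surjective.

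Near $(x,t)$ choose a minimal resolution
$$0\longrightarrow\cO^a\xrightarrow{\ \phi\ }\cO^{a+r}\longrightarrow\cE\longrightarrow0,\qquad\phi(x,t)=0.$$
Then $\mathcal Ext^1(E,E)\otimes k(x)$ is the space of $(a+r)\times a$ matrices over $k$, and the Kodaira--Spencer class of a tangent vector maps to the corresponding derivative of $\phi(x,\cdot)$. Hence the morphism $t'\mapsto\phi(x,t')$ is smooth at $t$. The matrices of rank less than $a$ have codimension $r+1$, which proves the first claim. The second follows from $r+1>\dim S$.
\end{proof}

\subsection{Restriction to the anticanonical curve}
Let $D_1,\dots,D_n$ denote the irreducible components of $D$. The following is Atiyah's construction \cite{At}.

\begin{lem}\label{simple}
Let $N$ be a line bundle on $D$ whose degree is $1$ modulo $r$ on $D_1$ and $0$ modulo $r$ on the other components. Then $D$ carries a simple vector bundle of rank $r$ and determinant $N$.
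\end{lem}

\begin{proof}
After twisting we may assume that the degrees are $1,0,\dots,0$. Then $h^1(N)=h^0(N^{-1})=0$, since $D$ is reduced and connected, and so $h^0(N)=1$.

Suppose that $F$ is a simple bundle with determinant $N$, $h^0(F)=1$ and $h^1(F)=0$. By duality, $\Hom(F,\cO_D)=0$ and there is a nonsplit extension
$$0\to\cO_D\to F'\to F\to0.$$
As it is nonsplit, $\Hom(F',\cO_D)=0$. Thus $h^1(F')=0$ and $h^0(F')=1$. An endomorphism of $F'$ therefore preserves $\cO_D$ and acts on $F$ by a scalar. After subtracting this scalar it maps $F'$ into $\cO_D$, so it vanishes. Hence $F'$ is simple, and we conclude by induction on the rank.
\end{proof}

\begin{lem}\label{restriction}
Let $(T,\cE)$ be a chart of vector bundles of rank $r$ with determinant $L$. Assume that $D$ carries a simple bundle $F$ of rank $r$ and determinant $L|_D$. Then $\cE|_{D\times U}\simeq F\boxtimes\cO_U$ for some dense open subset $U\subset T$, and $\Pi$ is invertible on $U$.
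\end{lem}

\begin{proof}
The stack of rank $r$ bundles on $D$ is smooth. Its determinant morphism to the scheme $\Pic(D)$ is smooth as well, because the differential at a bundle $G$ is the surjective map
$$\tr\colon H^1(D,\cEnd(G))\to H^1(D,\cO_D)=k.$$
Let $\mathcal B$ denote the fibre over $L|_D$. It is smooth, and its tangent spaces are the kernels of these trace maps. It is also irreducible: after a common twist, any two of its bundles are extensions of the same line bundle by $\cO_D^{r-1}$.

Restriction gives a morphism $T\to\mathcal B$. For $E=E_t$, the cokernel of
$$H^1(S,\cEnd(E))\longrightarrow H^1(D,\cEnd(E|_D))$$
embeds in $H^2(S,\cEnd(E)(-D))=\End(E)^*=k$. The image lies in the kernel of the trace, so it equals that kernel. Thus $T\to\mathcal B$ is smooth, and its image is open.

We have $h^1(\cEnd(F))=h^0(\cEnd(F))=1$. So the tangent space of $\mathcal B$ at $F$ vanishes, and $F$ defines an open substack $B\mathbb G_m\subset\mathcal B$. By irreducibility its preimage in $T$ is nonempty. Over this preimage, the restriction of $\cE$ to $D$ is the external product of $F$ with a line bundle. Shrinking gives $U$.

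For $t\in U$ the map $\End(E_t)\to\End(F)$ is surjective. Hence $\Pi$ is injective at $t$, and so it is invertible.
\end{proof}

\section{The Mukai form of a framed family}

In this section $T$ denotes a smooth affine variety, which need not be a chart.

\subsection{Framed complexes}
Let $(\cK,d)$ be a bounded complex of vector bundles on $S\times T$. A \emph{framing} of $\cK$ is an isomorphism of complexes between $\cK|_{D\times T}$ and the pull-back of a complex of vector bundles on $D$. Fix a framing and a finite affine cover $\{U_a\}$ of $S$.

Let $u$ be a vector field on $T$. On each term of $\cK|_{U_a\times T}$ choose an additive operator $\nabla_a$ with
$$\nabla_a(fe)=u(f)e+f\nabla_a(e)$$
which induces $1\otimes u$ over $D$. Such operators exist since $U_a\times T$ is affine. The differences $\nabla_b-\nabla_a$ and the commutators $[\nabla_a,d]$ are $\cO$-linear and vanish along $D$. With the usual signs they form a $1$-cocycle in the total \v Cech complex of $\cEnd^\bullet(\cK)(-D)$. At each $t\in T$ we obtain a class
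$$\kappa(u)\in\Ext^1(K_t,K_t(-D)),$$
independent of the choices. Its image $\bar\kappa(u)\in\Ext^1(K_t,K_t)$ is the Kodaira--Spencer class. The \emph{Mukai form} of $\cK$ is the $\cO_T$-bilinear form on vector fields given by
$$\varpi_\cK(u,u')=\int\tr\big(\kappa(u)\circ\bar\kappa(u')\big).$$

The trace of a complex is the alternating sum of the traces on its terms, and it vanishes on endomorphisms of nonzero degree. The commutators $[\nabla_a,d]$ have degree one and the differences $\nabla_b-\nabla_a$ have degree zero. So the commutators do not contribute to $\varpi_\cK$, and
\begin{equation}\label{additive}
\varpi_\cK=\sum_i(-1)^i\,\varpi_{\cK^i}.
\end{equation}

\subsection{Reduction to points}

\begin{prop}\label{log}
Let $\cE$ be a framed vector bundle of rank $r\geq2$ on $S\times T$. Then $\varpi_\cE$ is alternating. As a $2$-form on $T$ it is closed, and
$$C(\varpi_\cE)=\varpi_\cE.$$
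\end{prop}

\begin{proof}
Pull-back of tensors along a smooth morphism of varieties is injective, and on forms it commutes with $d$ and $C$. We may thus replace $T$ by any affine variety which is smooth over it. We may also twist $\cE$ by a line bundle on $S$, as this does not change $\varpi_\cE$.

Fix $t_0\in T$. After twisting we may assume that $H^i(S,E_t(-D))=0$ for $i>0$ and all $t$, and that global sections of $E_{t_0}$ generate its $1$-jets at every point. The $r\times(r-1)$ matrices of rank less than $r-1$ have codimension two, and they form a variety which is smooth outside a smaller closed subset. A dimension count on $1$-jets then shows that $r-1$ general sections of $E_{t_0}$ degenerate along a reduced finite scheme which is disjoint from $D$. Fix such sections, and let $\bar s_1,\dots,\bar s_{r-1}$ denote their restrictions to $D$.

Using the framing, consider the tuples $(t,s_1,\dots,s_{r-1})$ with $s_j\in H^0(S,E_t)$ and $s_j|_D=\bar s_j$. They form a torsor under a vector bundle over $T$. Near the chosen tuple, the degeneracy scheme $Z$ of the universal sections is finite and \'etale over this parameter space, and it does not meet $D$. Replace $T$ by a suitable \'etale neighbourhood of the chosen tuple. Then $Z$ is the disjoint union of the graphs of morphisms
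$$z_1,\dots,z_N\colon T\longrightarrow S\setminus D,$$
and $\det\cE\simeq L\boxtimes\cO_T$ for a line bundle $L$ on $S$. As $H^0(\cO_D)=k$, we may rescale this isomorphism by a unit on $T$ so that along $D$ it is constant with respect to the framing.

By the Hilbert--Burch theorem the complex
$$\cK=\big[\,\cO^{r-1}\xrightarrow{(s_j)}\cE\xrightarrow{s_1\wedge\dots\wedge s_{r-1}\wedge}L\boxtimes\cO_T\,\big],$$
in degrees $-2,-1,0$, is a resolution of $(L\boxtimes\cO_T)|_Z$. Both differentials are constant along $D$, so $\cK$ is framed. Its outer terms are constant framed families. Hence (\ref{additive}) gives $\varpi_\cE=-\varpi_\cK$.

Now $K_t$ is quasi-isomorphic to $\bigoplus_i\cO_{z_i(t)}$, which is supported away from $D$. Thus $\kappa(u)$ is determined by $\bar\kappa(u)$. For a point $z\in S$, the Koszul resolution identifies the Yoneda algebra $\Ext^\bullet(\cO_z,\cO_z)$ with $\bigwedge^\bullet T_zS$. Up to universal signs, the Kodaira--Spencer class of a moving point is its velocity, and the Serre trace $\Ext^2(\cO_z,\cO_z\otimes\omega_S)\to k$ is the pairing of bivectors with $2$-forms. Recalling that $\theta$ identifies $\cO_S(-D)$ with $\omega_S$, we find
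$$\varpi_\cE=\pm\sum_{i=1}^N z_i^*\theta.$$
The right-hand side is a closed $2$-form, and it is fixed by $C$ because $\theta$ is.
\end{proof}

\section{Frobenius splitting of spaces of simple sheaves}

\subsection{The Pfaffian}

\begin{thm}\label{pfaffian}
Let $(S,D)$ be a split pair, and let $T$ be a chart of sheaves of rank $r$ and determinant $L$ whose general member is locally free. Assume that $D$ carries a simple bundle of rank $r$ and determinant $L|_D$. Then $\det\Pi$ is the square of a nonzero section $\Pf\in H^0(T,\omega_T^{-1})$, and $\Pf^{p-1}$ splits $T$. In particular, the zero scheme of $\Pf$ is reduced and compatibly split.
\end{thm}

\begin{proof}
By Lemma \ref{restriction} there is a dense affine open subset $U\subset T$ over which $\cE$ is a framed vector bundle and $\Pi$ is invertible. For a tangent vector $u$ of $U$ we have $\kappa(u)=\Pi^{-1}(u)$. Thus the Mukai form is
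$$\varpi(u,u')=\langle\Pi^{-1}(u),u'\rangle.$$
It is nondegenerate, and it is alternating by Proposition \ref{log}. So $\dim T=2m$ is even, and the form $\Omega=\varpi^{[m]}$ satisfies $\Omega^{-2}=\det\Pi$.

Since $\det\Pi$ is regular on all of $T$, so is $\Pf=\Omega^{-1}$. By Proposition \ref{log} and Lemma \ref{divided} we have $C(\Omega)=\Omega$. The result now follows from Section \ref{volume}.
\end{proof}

The section $\Pf$ is determined by $\Pi$ up to sign. Hence $\Pf^{p-1}$ is canonical, and the splittings of different charts agree on their fibre products over $\Spl(S)$.

\subsection{Elementary transformations}\label{blowup}
The simple bundle required in Theorem \ref{pfaffian} need not exist; the chart may even have odd dimension. We get around this by changing the surface.

Choose distinct smooth points $x_1,\dots,x_q$ of $D$ such that the number of them lying on $D_i$ is congruent modulo $r$ to $c_1\cdot D_1-1$ for $i=1$, and to $c_1\cdot D_i$ for $i>1$. Let $\pi\colon\hat S\to S$ denote the blow-up at these points, with exceptional curves $e_1,\dots,e_q$, and put $e=\sum_j e_j$. The divisor of $\pi^*\theta$ is $-\hat D$, where $\hat D$ is the strict transform of $D$. So $(\hat S,\hat D)$ is a split pair. By Lemma \ref{simple}, the curve $\hat D$ carries a simple bundle of rank $r$ whose determinant is the restriction of $\pi^*c_1-e$.

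Let $(T,\cE)$ be a chart of sheaves of class $v$ which are locally free at all the $x_j$. Let
$$f\colon P\longrightarrow T$$
denote the bundle with fibre $(\mathbb P^{r-1})^q$ which parametrizes a one-dimensional quotient $E_t|_{x_j}\to\ell_j$ for each $j$. A point of $P$ over $E=E_t$ defines a torsion-free sheaf
$$\hat E=\ker\Big(\pi^*E\longrightarrow\bigoplus_j\cO_{e_j}\otimes\ell_j\Big)$$
on $\hat S$, with first Chern class $\pi^*c_1-e$. These sheaves form a flat family over $P$. If $E$ is locally free, then so is $\hat E$.

\begin{lem}\label{hecke}
With this family, $P$ is a chart for $\hat S$.
\end{lem}

\begin{proof}
An endomorphism of $\hat E$ restricts to an endomorphism of $E$ away from the points $x_j$. This extends over these points, since $E$ is locally free there. So $\hat E$ is simple.

We have
$$\pi_*(\hat E(e))=E,\qquad\pi_*\hat E=\ker\Big(E\to\bigoplus_j\ell_j\Big),$$
and the same formulas hold for families over $k[\epsilon]/(\epsilon^2)$. Suppose that a tangent vector of $P$ induces the trivial deformation of $\hat E$. Then it induces the trivial deformation of $E$ together with its quotients $\ell_j$. As $T$ is a chart and $E$ is simple, the vector is zero. Thus the Kodaira--Spencer maps of $P$ are injective.

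By Riemann--Roch, $\chi(E,E)=r^2+2r\,\mathrm{ch}_2(E)-c_1(E)^2$. Passing from $E$ to $\hat E$ lowers $c_1^2$ by $q$ and $\mathrm{ch}_2$ by $q/2$. Therefore
$$\dim\Ext^1(\hat E,\hat E)=1-\chi(E,E)+q(r-1)=\dim P,$$
and the Kodaira--Spencer maps are isomorphisms.
\end{proof}

\subsection{Conclusion}
Let $\Spl^{ss}(v)\subset\Spl(S)$ denote the open subspace of simple semistable sheaves of class $v$.

\begin{thm}\label{spl}
The algebraic space $\Spl^{ss}(v)$ is Frobenius split.
\end{thm}

\begin{proof}
Fix points $x_j$ as in Section \ref{blowup}. Let $T$ be a chart of $\Spl^{ss}(v)$, and let $T^\circ\subset T$ be the open subset of sheaves which are locally free at all the $x_j$. By Lemma \ref{free}, its complement has codimension at least two and its general member is locally free.

Form the bundle $f\colon P\to T^\circ$. By Lemma \ref{hecke}, Theorem \ref{pfaffian} applies to the chart $P$ for the pair $(\hat S,\hat D)$. It gives a canonical splitting of $P$. As $f_*\cO_P=\cO_{T^\circ}$, this pushes forward to a splitting of $T^\circ$, which extends to a splitting $\sigma_T$ of $T$.

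Each step commutes with \'etale base change and is unaffected by twisting the family by a line bundle on $T$. Hence the $\sigma_T$ agree on fibre products of charts, and they define a splitting of $\Spl^{ss}(v)$.
\end{proof}

\section{Frobenius splitting of the Gieseker compactification}

\subsection{The moduli space}
We recall the following from \cite{Gi,Ma,La}. Semistable sheaves of class $v$ have a projective moduli scheme $M_H(v)$. It is a good quotient of an open subset $Q$ of a Quot scheme by a general linear group. Two sheaves define the same point exactly when they have the same stable factors. The stable sheaves form an open subscheme $M^s_H(v)$, over which $Q$ is a principal bundle for the projective linear group. Thus $M^s_H(v)$ is also an open subspace of $\Spl^{ss}(v)$.

In our situation $Q$ is smooth by (\ref{ext2}), so $M_H(v)$ is normal. Let
$$M=\overline{M^s_H(v)}\subset M_H(v).$$
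This is the union of those connected components of $M_H(v)$ which contain a stable sheaf. It has pure dimension $1-\chi(v,v)$. The connected components of $Q$ are irreducible and have disjoint images. So every semistable sheaf which represents a point of $M$ deforms to a stable sheaf.

\subsection{Divisors of strictly semistable sheaves}
The complement of the stable locus in $M$ may contain divisors. To treat them we use the quiver of extensions between stable factors, as in \cite{LP}.

\begin{lem}\label{divisor}
Let $Y$ be a prime divisor in $M$. Then a general point of $Y$ is represented by a simple semistable sheaf.
\end{lem}

\begin{proof}
We may assume that $Y$ contains no stable sheaf. Represent a general point of $Y$ by
$$G=\bigoplus_{i=1}^lE_i^{\oplus m_i},$$
where the $E_i$ are pairwise nonisomorphic stable sheaves with the same reduced Hilbert polynomial. Put
$$g_i=\dim\Ext^1(E_i,E_i),\qquad a_{ij}=\dim\Ext^1(E_i,E_j),\qquad b_i=\sum_{j\neq i}a_{ij}m_j.$$
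By boundedness there are finitely many possibilities for the $m_i$ and the classes of the $E_i$. The points of a given type form a constructible set of dimension at most $\sum_i g_i$. Since our point is general in $Y$, we get from (\ref{ext2})
$$\sum_ig_i\ \geq\ \dim Y=-\chi(G,G)=\sum_i\big(m_i^2(g_i-1)+m_ib_i\big).$$
Equivalently,
\begin{equation}\label{count}
\sum_{i=1}^l\delta_i\leq l,\qquad\text{where }\ \delta_i=(m_i^2-1)(g_i-1)+m_ib_i.
\end{equation}
The fact that $G$ deforms to a stable sheaf $E$ has two consequences.
\begin{enumerate}
\item[(a)] For each nonempty proper subset $I\subset\{1,\dots,l\}$ there are $i\in I$ and $j\notin I$ with $a_{ij}>0$. Otherwise $G_I=\bigoplus_{i\in I}E_i^{\oplus m_i}$ satisfies $\Ext^1(G_I,G/G_I)=0$. The subsheaf $G_I$ then deforms along with $G$, and no nearby sheaf is stable.
\item[(b)] If $g_i=0$, then $b_i\geq m_i$. Indeed, $m_i-b_i=\chi(E_i,E)$, and both $\Hom(E_i,E)$ and $\Ext^2(E_i,E)$ vanish.
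\end{enumerate}

Suppose first that $l=1$. Then $m_1\geq2$ and $b_1=0$, so (b) and (\ref{count}) give $g_1=1$. Thus $\dim M=1$. But $E_1$ moves in a curve of stable sheaves, and direct sums of $m_1$ members of this curve give a subset of $M$ of dimension $m_1$. This is a contradiction.

So $l\geq2$, and $b_i\geq1$ for all $i$ by (a). If $g_i\geq1$, then $\delta_i\geq m_ib_i\geq1$. If $g_i=0$, then $\delta_i=1+m_i(b_i-m_i)\geq1$ by (b). Hence (\ref{count}) forces $\delta_i=1$ for all $i$. It follows that $b_i=m_i$ for all $i$, and that $m_i=1$ whenever $g_i\geq1$.

Let $m$ be the least of the $m_i$. If $m_i=m$, then the equation $b_i=m$ shows that there is exactly one $j\neq i$ with $a_{ij}>0$, and that $a_{ij}=1$ and $m_j=m$. Following these indices we reach a cycle, and by (a) the cycle contains every index. After renumbering, all $m_i$ equal $m$, we have $a_{i+1,i}=1$ for $i\in\mathbb Z/l$, and the other $a_{ij}$ with $i\neq j$ vanish.

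Put $G_1=E_1$, and for $j<l$ choose inductively a nonsplit extension
$$0\to G_j\to G_{j+1}\to E_{j+1}\to0.$$
It exists because $\Ext^1(E_{j+1},G_j)\to\Ext^1(E_{j+1},E_j)$ is surjective by (\ref{ext2}). There are no nonzero maps between $G_j$ and $E_{j+1}$ in either direction. So if $G_j$ is simple, an endomorphism of $G_{j+1}$ is determined by the scalars it induces on $G_j$ and $E_{j+1}$. These scalars agree as the extension is nonsplit. By induction $G_l$ is simple. If $m=1$, it represents the given point and we are done.

It remains to exclude $m\geq2$. In this case all $g_i$ vanish, so $\chi(G_l,G_l)=0$ and $\dim M=1$. Let $T$ be a chart of semistable sheaves through $G_l$; it is a curve. We claim that its members do not all have the stable factors $E_1,\dots,E_l$. If they did, then by semicontinuity some $E_i$ would embed in all of them, uniquely up to a scalar. The embedding $E_i\subset G_l$ would then extend along $T$, so the map
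$$\Ext^1(G_l,G_l)\longrightarrow\Ext^1(E_i,G_l)$$
would vanish. But this map is surjective by (\ref{ext2}). Its target is nonzero, since $\chi(E_i,G_l)=0$ and $\Hom(E_i,G_l)\neq0$. This proves the claim. Direct sums of $m$ members of $T$ now give an irreducible subset of $M$ of dimension $m$ through the given point, which contradicts $\dim M=1$.
\end{proof}

\subsection{The main result}

\begin{thm}\label{main}
Let $(S,D)$ be a split pair, let $H$ be an ample divisor on $S$, and let $v$ be a class of rank at least two. Then the closure $M$ of the stable locus in $M_H(v)$ is Frobenius split.
\end{thm}

\begin{proof}
Let $M_0$ be a component of $M$. By Theorem \ref{spl} its stable locus has a splitting $\sigma$, which we regard as a splitting of the field $k(M_0)$. As $M_0$ is normal, it suffices to show that $\sigma$ preserves the local ring $\cO_{M_0,Y}$ of every prime divisor $Y$.

The space $\Spl^{ss}(v)$ is covered by finitely many charts. So by Lemma \ref{divisor} there is a chart $T$ and a scheme-theoretic point $\xi\in T$ which the classifying morphism $T\to M_0$ sends to the generic point of $Y$. The general member of $T$ is stable, so this morphism is generically \'etale. The splitting $\sigma_T$ of $T$ restricts to $\sigma$ on $k(M_0)\subset k(T)$. Hence $\sigma$ preserves
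$$\cO_{T,\xi}\cap k(M_0).$$
This is a local subring of $k(M_0)$ which dominates the valuation ring $\cO_{M_0,Y}$, so the two rings coincide.
\end{proof}

\section{Cohomology of line bundles}

We keep the notation of Theorem \ref{main}.

\begin{cor}\label{vanishing}
Let $\mathcal L$ be an ample line bundle on $M$. Then
$$H^i(M,\mathcal L)=0,\qquad i>0.$$
If $M$ is smooth, then its Hodge--de Rham spectral sequence degenerates at $E_1$.
\end{cor}

\begin{proof}
The vanishing holds on every projective Frobenius split scheme \cite[Thm.~1.2.8]{BK}. The degeneration holds for every smooth proper Frobenius split variety, in any dimension, by Petrov \cite[Thm.~1.1]{Pe}.
\end{proof}

\begin{cor}\label{char0}
Let $S$ be a smooth complex projective rational surface with a smooth or nodal anticanonical curve. Let $H$ be ample, let $v$ have rank at least two, and let $M$ be the closure of the stable locus in $M_H(v)$. Then ample line bundles on $M$ have no higher cohomology.
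\end{cor}

\begin{proof}
Spread out the data over a finitely generated subring $R\subset\mathbb C$. By \cite[Thm.~0.2]{La} there is a projective relative moduli scheme over $R$. Its formation commutes with flat base change, that of its stable locus commutes with all base change, and its geometric points are the classes of semistable sheaves with the same stable factors.

After enlarging $R$, the components which make up $M$ extend to an open and closed subscheme $M_R$ which is flat over $R$. We may also assume that its geometric fibres are normal with dense stable locus, and that the given line bundle extends to a relatively ample one. The compactified stable locus of a geometric fibre of $S$ maps bijectively and birationally onto the corresponding fibre of $M_R$. By normality this map is an isomorphism.

The closed points of $\operatorname{Spec}R$ over which we obtain a split pair are dense. This is clear for a nodal curve, and for an elliptic curve it is the density of ordinary reductions. Now apply Corollary \ref{vanishing} and semicontinuity.
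\end{proof}

\section{A moduli space which is not Frobenius split}

The splitting of a split pair is the $(p-1)$-st power of an anticanonical section. The theorem of Kumar and Thomsen needs no such hypothesis. We now show that in higher rank it is not enough for the surface to be Frobenius split. In this section $p$ is odd.

\subsection{An Enriques surface}
Let $X$ denote the double cover $w^2=f(x,y)$ of $\mathbb P^1\times\mathbb P^1$, where
$$f=\sum a_{ij}x^iy^j,\qquad0\leq i,j\leq4,\quad i+j\text{ even}.$$
Every elliptic curve over $k$ has a model $w^2=y^4+ay^2+1$. Choose $f(0,y)$ of this form, in such a way that the curve $w^2=f(0,y)$ is supersingular. Take the remaining coefficients to be general.

The branch curve is then smooth. On the open torus this follows by a dimension count, as the monomials $xy$, $x^3y$ and $xy^3$ generate all $1$-jets there. On each of the four boundary lines, $f$ has simple zeros. So $X$ is a K3 surface. The corner coefficients of $f$ are nonzero, so the involution $(x,y,w)\mapsto(-x,-y,-w)$ has no fixed points. Let $S$ denote the quotient, an Enriques surface.

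The form $C(dx\wedge dy/w)$ is nonzero exactly when $(xy)^{p-1}$ has a nonzero coefficient in $f^{(p-1)/2}$. This coefficient is a monic polynomial in $a_{22}$, so it is nonzero for our choice. Hence $X$ is Frobenius split by Section \ref{volume}. So is $S$, since $\cO_S$ is a direct summand of the direct image of $\cO_X$.

The function $x^2$ defines an elliptic fibration of $S$. Its fibre over $0$ is $2F$, where $F$ is an \'etale quotient of the curve $w^2=f(0,y)$. Thus $F$ is a supersingular elliptic curve, it is nef, and $F^2=0$. The preimage of $F$ in $X$ is connected, so $\omega_S|_F$ has order two.

\subsection{A family of bundles}
The bundles below are of a kind familiar from the study of moduli on complex Enriques surfaces; see \cite{Ha}.

\begin{prop}\label{example}
For a suitable polarization of the Frobenius split surface $S$, some moduli space of stable rank two sheaves has a connected component which is a supersingular elliptic curve. In particular, this moduli space is not Frobenius split.
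\end{prop}

\begin{proof}
For $z\in F$, write $\cO_F(z)\otimes\omega_S\simeq\cO_F(z')$. Then $z'\neq z$. The nonzero maps from $\cO_S$ and from $\omega_S$ to $\cO_F(z)$ vanish at $z$ and at $z'$ respectively. Together they give an exact sequence
$$0\longrightarrow E_z\longrightarrow\cO_S\oplus\omega_S\longrightarrow\cO_F(z)\longrightarrow0.$$
The $E_z$ form a family of rank two bundles over $F$. Their first Chern class is numerically $-F$, and $\chi(E_z)=1$. Riemann--Roch gives $c_2(E_z)=1$ and $\chi(E_z,E_z)=0$.

Let $H_0$ be an ample divisor, put $h=H_0\cdot F$, and let $H=H_0+hF$. We claim that $E_z$ is slope stable. Suppose that $N\subset E_z$ is a line bundle with $N\cdot H\geq-h/2$. If one of the maps $N\to\cO_S$ and $N\to\omega_S$ is zero, then the other vanishes along $F$, which gives $N\cdot H\leq-h$. So both are nonzero. Their zero divisors $A$ and $B$ satisfy $A\cdot H=B\cdot H\leq h/2$. Therefore $A\cdot F=B\cdot F=0$, and neither divisor contains $F$. Both are then disjoint from $F$, so $\omega_S\simeq\cO_S(B-A)$ is trivial on $F$. This contradiction proves the claim.

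By Serre duality, $\Ext^1(\cO_F(z),\cO_S)=\Ext^1(\cO_F(z),\omega_S)=0$. It follows that $\Hom(E_z,\cO_S)$ and $\Hom(E_z,\omega_S)$ are one-dimensional. Thus $E_z$ determines the sequence above, and hence the point $z$. Since $E_z\otimes\omega_S\simeq E_{z'}$ is a stable bundle different from $E_z$, we get $\Ext^2(E_z,E_z)=0$. So the moduli space is smooth of dimension one at each $E_z$.

The morphism $z\mapsto E_z$ therefore maps $F$ bijectively onto a connected component, which is a smooth curve. This curve is a Frobenius twist of $F$, so it is a supersingular elliptic curve. Frobenius acts by zero on its $H^1(\cO)$, and so it admits no splitting.
\end{proof}

\begin{remark}
Our method says nothing about rational surfaces which are Frobenius split but are not split by the $(p-1)$-st power of an anticanonical section. We have also not treated sheaves of rank zero, or global $F$-regularity of the moduli spaces.
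\end{remark}

\end{document}
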